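# Optimal sample complexity for sparse generalized linear models with binary outcomes via iterative hard thresholding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a $k$-sparse unit vector in $\mathbb R^d$ from Gaussian covariates and binary responses drawn from a generalized linear model (GLM). Matsumoto and Mazumdar (2025) showed that binary iterative hard thresholding (BIHT) solves this problem under a shape assumption on the link, and that for logistic regression it is optimal up to logarithmic factors. We remove both the assumption and the logarithmic gap. For every link with noise level $\alpha$ and slope $\gamma>0$, BIHT reaches error $\epsilon$ from $O\big((\frac{\alpha}{\gamma^2\epsilon^2}+\frac1\epsilon)\,k\log\frac{ed}k\big)$ samples. For logistic and probit regression we prove a matching minimax lower bound at every temperature. For other links, such as random classification noise, BIHT is suboptimal. We then determine the minimax sample complexity of every monotone link, for all $\epsilon$ below a threshold that depends only on $\gamma$. It has order $k\log(ed/k)/\Delta(\epsilon)$, where $\Delta$ is a Hellinger modulus of the link, and a reweighted form of iterative hard thresholding attains it. An unknown link costs only an additive dimension-free term, and some such cost is unavoidable.

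## 1 Introduction

### 1.1 Generalized Linear Models

In a binary GLM, a covariate $x\in\mathbb R^d$ receives the label $y=1$ with probability $p(\langle x,\theta^*\rangle)$, and the label $y=-1$ otherwise. We call $p:\mathbb R\to[0,1]$ the *link*. Logistic and probit regression are the standard examples. This paper asks how many samples with standard Gaussian covariates are needed to estimate a $k$-sparse unit vector $\theta^*$ to Euclidean error $\epsilon$, and whether an efficient algorithm can do so with that many.

### 1.2 1-Bit Compressed Sensing and Binary Iterative Hard Thresholding

The noiseless model $y=\operatorname{sign}\langle x,\theta^*\rangle$ is 1-bit compressed sensing, for which Jacques et al. (2013) introduced BIHT. Let $T_k$ keep the $k$ entries of largest magnitude, and put $\Pi(v)=T_k(v)/\|T_k(v)\|_2$, with $\Pi(0)=e_1$.

> **Algorithm 1 (normalized BIHT).** Start from any $k$-sparse unit vector $\theta^{(0)}$. For $t=1,2,\dots$, set
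> $$\theta^{(t)}=\Pi\Big(\theta^{(t-1)}+\frac{\sqrt{2\pi}}{2n}\sum_{i=1}^n\big(y_i-\operatorname{sign}\langle x_i,\theta^{(t-1)}\rangle\big)x_i\Big).$$

The iteration does not use the link, and it reuses the same samples at every step. Matsumoto and Mazumdar (2025) proved that it reaches error $\epsilon$ with probability $1-\rho$ once $n$ has order

$$\frac{\max\{\alpha,\epsilon\}}{\gamma^2\epsilon^2}\Big(k\log\frac d{\epsilon k}+\log\frac1\rho\Big)+\frac k\epsilon\log^{3/2}\frac1\epsilon+\frac1\epsilon\sqrt{\log\frac1\epsilon}\,\log\frac1\rho .\tag{1}$$

The noise $\alpha$ and slope $\gamma$ are defined in Section 3. Their theorem assumes that $p$ is monotone and that $1-p(z)+p(-z)$ is log-concave on $z\ge0$.

### 1.3 Main Contributions

Write $K=k\log(ed/k)+\log(1/\rho)$.

1. **BIHT without extra logarithms or shape assumptions.** For every measurable link with $\gamma>0$, the sample size $O\big((\frac{\alpha}{\gamma^2\epsilon^2}+\frac1\epsilon)K\big)$ suffices (Theorem 4.1). For each monotone link, at constant confidence, this is the exact order of the sample complexity of BIHT (Proposition 4.5).
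2. **Logistic and probit regression.** At inverse temperature $\beta$, the minimax sample complexity has order $K\big(\frac1\epsilon+\frac1{\beta\epsilon^2}+\frac1{\beta^2\epsilon^2}\big)$, and BIHT attains it (Corollary 4.2).
3. **All monotone links.** For $\epsilon\le c\gamma^2/\log(e/\gamma)$, the minimax sample complexity has order $K/\Delta(\epsilon)$, and an efficient algorithm attains it (Theorems 4.4 and 4.6).
4. **Unknown links.** The same algorithm can learn the link, using $O(\Delta(\epsilon)^{-3/2})$ further samples. It is impossible to learn the link at no cost (Proposition 4.7).

All implied constants are absolute.

*Organization.* Section 2 describes the techniques and Section 3 fixes notation. Section 4 states the main results, and Section 5 the invertibility condition behind the analysis of BIHT. Appendix A compares with earlier work. Appendices B and C analyze BIHT, Appendix D analyzes the reweighted algorithm, and Appendix E proves the lower bounds.

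## 2 Overview of Techniques

As in earlier work, the analysis of BIHT rests on a restricted approximate invertibility condition (RAIC): one gradient step from any $\theta$ near $\theta^*$ is close to its mean. The factors of $\log(1/\epsilon)$ in (1) come from passing to a fine net and then controlling all sign patterns near each net point.

We avoid counting sign patterns. A sample with margin $z=\langle x,\theta_0\rangle$ can change sign under a perturbation $v$ only if $|\langle x,v\rangle|\ge|z|$. For $\|v\|_2\le r$, we bound the contribution of all such samples using the function

$$u\mapsto\sum_i\big(|\langle x_i,u\rangle|-|z_i|/2r\big)_+^2 .$$

This function is *convex*, so a net of constant resolution controls its supremum. Each summand is nonzero with probability $O(r)$. This gives a local bound with no logarithmic loss, and chaining turns it into the RAIC.

The shape assumption is unnecessary for a separate reason. Label noise along $\theta^*$ only rescales the update, so it need only be controlled to relative accuracy $1/2$. Label noise orthogonal to $\theta^*$ is conditionally Gaussian for every link.

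To go beyond BIHT, we weight each sample by a finite-difference version of the likelihood score, at the scale of the current error. Smoothing the score with a Laplace kernel makes the expected update nearly linear in the error, even when the link has jumps. At scale $R$, the slope of the update is at least of order $\Delta(R)/R$ and its variance is at most of order $\Delta(R)$. The same modulus bounds the information in one label, which gives the lower bound.

## 3 Notations and Key Properties of GLMs

Throughout, $d\ge2$, $1\le k\le d$, $\epsilon\in(0,1)$ and $\rho\in(0,1/2]$. The set of $k$-sparse unit vectors is $\Theta$, and $\theta^*\in\Theta$. The samples $(x_i,y_i)$ are i.i.d., with $x_i\sim\mathcal N(0,I_d)$ and $P(y_i=1\mid x_i)=p(\langle x_i,\theta^*\rangle)$. Put

$$K_0=k\log(ed/k),\qquad K=K_0+\log(1/\rho),\qquad \|v\|_*=\sup_{u\in\Theta}\langle v,u\rangle .$$

The letters $c,C$ denote positive absolute constants that may change between occurrences. The variables $Z,S,G,G'$ are standard Gaussian, with density $\varphi$. For $\sigma\in[0,1]$, write $\bar\sigma=\sqrt{1-\sigma^2}$. For a link $p$, write $p_1=p$ and $p_{-1}=1-p$.

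**Definition 3.1 (noise and slope).** For a label $Y$ with $P(Y=1\mid Z)=p(Z)$, let $\alpha=P(Y\ne\operatorname{sign}Z)$ and $\gamma=\mathbb E[YZ]$.

By Cauchy–Schwarz, $\sqrt{2/\pi}-2\sqrt\alpha\le\gamma<1$. Hence

$$\alpha\le\tfrac1{25}\ \Rightarrow\ \gamma\ge\tfrac13,\qquad\text{and for every }\gamma>0,\quad \gamma^{-2}\le25(\alpha\gamma^{-2}+1).\tag2$$

**Definition 3.2 (Hellinger modulus).** Let

$$D_p(z,z')=\sum_{y=\pm1}\Big(\sqrt{p_y(z)}-\sqrt{p_y(z')}\Big)^2,\qquad \Delta_p(r)=\mathbb E\,D_p(Z-r,Z+r).$$

We write $\Delta=\Delta_p$ for the true link.

**Definition 3.3.** The minimax sample complexity $n^*$ is the least $n$ for which some estimator, which may know $p$, satisfies $P(\|\hat\theta-\theta^*\|_2\le\epsilon)\ge1-\rho$ for every $\theta^*\in\Theta$.

**Fact 3.4.** *There is a set $\mathcal V\subset\Theta$ with $\log|\mathcal V|\le3K_0$ such that $\|v\|_*\le2\max_{u\in\mathcal V}\langle v,u\rangle$ for all $v$, and every $2k$-sparse vector of norm at most $1$ lies in $4\operatorname{conv}\mathcal V$.*

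Indeed, take a $1/2$-net of size at most $5^k$ on each $k$-dimensional coordinate sphere. The convex hull of that net contains the ball of radius $1/2$ in its subspace. A union bound over $\mathcal V$ shows that a centered vector $\xi$ with $s$-subgaussian marginals satisfies

$$\|\xi\|_*\le Cs\sqrt{K_0+t}\quad\text{with probability at least }1-e^{-t}.\tag3$$

## 4 Main Results

### 4.1 Binary Iterative Hard Thresholding

**Theorem 4.1.** *Let $p$ be any measurable link with $\gamma>0$, and fix $\theta^*\in\Theta$. Suppose that*

$$n\ge C\Big(\frac{\alpha}{\gamma^2\epsilon^2}+\frac1\epsilon\Big)K.\tag4$$

*Then with probability at least $1-\rho$, for every starting point and every $t\ge0$, Algorithm 1 satisfies*

$$\|\theta^{(t)}-\theta^*\|_2\le\epsilon\,(2/\epsilon)^{(2/3)^t}.$$

*If (4) holds with $K+\log\log(e/\epsilon)$ in place of $K$, the exponent $(2/3)^t$ improves to $2^{-t}$.*

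The second statement has the convergence rate of Matsumoto and Mazumdar (2025), so it contains their main theorem. The first statement, applied with $\epsilon/2$, gives error $\epsilon$ after $O(\log\log(4/\epsilon))$ iterations.

**Corollary 4.2.** *Let $p(z)=(1+e^{-\beta z})^{-1}$ or $p(z)=P(Z\le\beta z)$, with $\beta\in(0,\infty]$. For all $2\le k\le d$, $\epsilon\le c$ and $\rho\le1/8$,*

$$n^*\asymp\Big(k\log\frac{ed}k+\log\frac1\rho\Big)\Big(\frac1\epsilon+\frac1{\beta\epsilon^2}+\frac1{\beta^2\epsilon^2}\Big),$$

*and Algorithm 1 attains this order without knowing $\beta$.*

Here $\beta=\infty$ is the noiseless model. In that model we also obtain a guarantee for all signals at once.

**Corollary 4.3.** *In the noiseless model, let $n\ge\frac C\epsilon\big(k\log\frac{ed}{k\epsilon}+\log\frac1\rho\big)$. With probability at least $1-\rho$, the bound $\|\theta^{(t)}-\theta^*\|_2\le\epsilon(2/\epsilon)^{2^{-t}}$ holds simultaneously for all $\theta^*\in\Theta$, all starting points and all $t$.*

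### 4.2 The Optimal Rate for Each Monotone Link

In this subsection $p$ is nondecreasing and $\gamma>0$.

**Theorem 4.4.** *Let $2\le k\le d$, $\rho\le1/8$ and $\epsilon\le c$. Then $n^*\ge cK/\epsilon$. If moreover $\epsilon\le c/\sqrt{\log(e/\gamma)}$, then $n^*\ge cK/\Delta(\epsilon)$.*

BIHT does not always meet this bound, because both terms of (4) are necessary for it.

**Proposition 4.5.** *Let $2\le k\le d$ and $\epsilon\le c$, and fix $t$ and a starting rule for Algorithm 1. Suppose that for every $\theta^*\in\Theta$, with probability at least $7/8$, both $\theta^{(t)}$ and $\theta^{(t+1)}$ are within $\epsilon$ of $\theta^*$. Then $n\ge c\big(\frac\alpha{\gamma^2\epsilon^2}+\frac1\epsilon\big)K_0$.*

We therefore change the weights of the samples. Given a nondecreasing link $q$ and a width $R>0$, define

$$\psi_0(s,y)=\frac{q_y(s+R)-q_y(s-R)}{q_y(s+R)+q_y(s-R)},\qquad \psi(s,y)=\frac12\int\psi_0(s+Rt,y)\,e^{-|t|}\,dt,$$

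with $0/0=0$. Also let $w(s)=\psi(s,1)-\psi(s,-1)$ and $B=\int w\varphi\,dq$, a Stieltjes integral.

> **Algorithm 2 (reweighted iterative hard thresholding).** The inputs are the data and $k,\epsilon,\rho$. The absolute constants $\nu,c_0$ are those of Lemma D.4.
>
> 1. Set $\Lambda=\log(n/K)$. Let $J$ be the largest integer with $2^J\epsilon\le\nu c_0/\sqrt\Lambda$, or $0$ if that integer is negative. Set $\theta=\Pi\big(\sum_{i\le n/2}y_ix_i\big)$.
> 2. For $j=J,\dots,1$, set $R=2^j\epsilon/\nu$ and $m=\lfloor2^{-j/2}n/10\rfloor$, and do the following.
>    - (a) If $p$ is known, let $q=p$. Otherwise let $q$ be the isotonic regression of $(1+y_i)/2$ on $\langle x_i,\theta\rangle$ over $m$ unused samples, extended to a nondecreasing step function.
>    - (b) Using $m$ further unused samples, and provided $B>0$, update
>    $$\theta\leftarrow\Pi\Big(\theta+\frac1{mB}\sum_i\psi(\langle x_i,\theta\rangle,y_i)\,\big(x_i-\langle x_i,\theta\rangle\theta\big)\Big).$$
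> 3. Return $\theta$.

Each sample is used at most once, and all computations involving $q$ are one-dimensional.

**Theorem 4.6.** *If $p$ is known, Algorithm 2 has error at most $\epsilon$ with probability at least $1-\rho$ whenever*

$$n\ge CK\Big(\frac1{\Delta(\epsilon)}+\frac{\log(e/\gamma)}{\gamma^2}\Big).$$

*If $p$ is unknown, the same holds provided that also $n\ge C\Delta(\epsilon)^{-3/2}$.*

Since $\Delta(\epsilon)\le2\epsilon$ by Lemma D.2, Theorems 4.4 and 4.6 give

$$n^*\asymp K/\Delta(\epsilon)\qquad\text{for all }2\le k\le d,\quad\rho\le\tfrac18,\quad\epsilon\le c\gamma^2/\log(e/\gamma).$$

This order is attained without knowledge of the link as soon as $K\ge\Delta(\epsilon)^{-1/2}$.

For example, under random classification noise of rate $\alpha<1/2$ we have $\gamma\asymp1-2\alpha$ and $\Delta(\epsilon)\asymp\gamma^2\epsilon$. The optimal dependence on the error is then $1/\epsilon$, whereas BIHT needs $1/\epsilon^2$ for each fixed $\alpha>0$.

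An additional cost for unknown links cannot be avoided.

**Proposition 4.7.** *Let $2\le k\le d$ and $\epsilon\le c$. There is a family of nondecreasing links, each with $\gamma\ge1/5$ and $\Delta(\epsilon)\ge c\epsilon^{9/5}$, with the following property. An estimator that has error at most $\epsilon$ with probability at least $15/16$, for all these links and all $\theta^*$, needs $n\ge c\epsilon^{-2}$.*

### 4.3 Overview of the Proof of the Main Result

The proof of Theorem 4.1 has three steps.

1. Before thresholding, a BIHT update is a multiple of $\theta^*$, plus a noise term that is the same in every iteration, plus a fluctuation that does not involve the labels (Lemma B.2).
2. Theorem 5.1 bounds the fluctuation on balls of radius $2^j\epsilon$ around $\theta^*$.
3. Thresholding and normalizing lose a factor $O(1/\gamma)$ (Lemma B.1). This yields a contracting recurrence for the error.

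## 5 Restricted Approximate Invertibility of GLMs

For $\theta\in\Theta$, define the centered process

$$W(\theta)=\sqrt{\frac\pi2}\,\frac1n\sum_{i=1}^n\operatorname{sign}\langle x_i,\theta\rangle\,x_i-\theta .$$

**Theorem 5.1.** *Fix $\theta^*\in\Theta$, $n\ge1$ and $r>0$. With probability at least $1-\rho$,*

$$\sup_{\theta\in\Theta,\ \|\theta-\theta^*\|_2\le r}\|W(\theta)-W(\theta^*)\|_*\le C\Big(\sqrt{\frac{rK}n}+\frac Kn\Big).$$

Up to a constant, this is the bound that Bernstein's inequality gives for a single $\theta$.

## 6 Conclusion

BIHT is minimax optimal up to constants for sparse logistic and probit regression, and reweighting extends optimality to every monotone link at small error. Two gaps remain.

The first is the initialization term $K\gamma^{-2}\log(e/\gamma)$ in Theorem 4.6, which we have not matched by a lower bound. The statistical query bounds of Diakonikolas et al. (2023) for biased halfspaces suggest that efficient algorithms need some term of this kind.

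The second is the cost of an unknown link. For fixed $K$, its worst-case exponent in $1/\Delta(\epsilon)$ lies between $10/9$ and $3/2$.

All of our results assume Gaussian covariates.

## Appendix A Comparison to Prior Works

For dense logistic regression, Hsu and Mazumdar (2024) determined the sample complexity up to logarithmic factors. Chardon et al. (2024) showed that maximum likelihood attains the optimal order when $k=d$, $\beta\gtrsim1$ and $n\gtrsim\beta d$. Chen and Mazumdar (2026) settled the estimation of the norm in that regime, and they record BIHT as optimal for the direction only up to logarithmic factors. For dense noiseless halfspaces, the order $d/\epsilon$ is classical (Long, 1995; Balcan and Long, 2013). Corollary 4.2 covers every temperature and every sparsity $k\ge2$ with one algorithm.

### A.1 Comparison to Matsumoto and Mazumdar (2024, 2025)

The RAIC approach is due to Friedlander et al. (2022) and Matsumoto and Mazumdar (2024). The quantities $\alpha$ and $\gamma$ in this analysis, the separation of the label noise, and the observation that normalization absorbs its bias come from Matsumoto and Mazumdar (2025). Lemma C.1 replaces their use of the local embedding of Oymak and Recht (2015).

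When $\rho$ is constant and $\log(d/k)\ge\log^{3/2}(1/\epsilon)$, the bounds (1) and (4) have the same order. In that range, the new content is the removal of the assumption and the matching lower bounds. The concluding section of the 2025 paper lists random classification noise among the models for which BIHT is optimal. Proposition 4.5 and Theorem 4.6 show that this remark does not hold.

Corollary 4.3 removes a factor $\sqrt{\log(1/\epsilon)}$ from the uniform bound of the 2024 paper. The extensions by Chen and Yuan (2024) and Chen and Maleki (2026) also carry additional logarithmic factors.

### A.2 Other Related Work

Algorithm 2 combines several known ideas:

- Its initialization is the averaging estimator of Plan et al. (2017).
- Shrinking the scale in stages is margin-based localization (Balcan et al., 2007).
- Alternating with isotonic regression appears in Kakade et al. (2011), and with sparsity in Dai et al. (2021).
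- Bounded scores of the type $\psi_0$ are used in ρ-estimation (Baraud et al., 2017), and smoothed scores by Gupta et al. (2022).

Hellinger moduli as rates go back to Le Cam (1973) and Donoho and Liu (1991). Compton and Schramm (2026) use one for linear regression with unknown noise. For noisy halfspaces, guarantees up to logarithmic factors under particular noise conditions appear in Zhang et al. (2020), Diakonikolas et al. (2023) and Mazumdar et al. (2026). We know of no earlier constant-factor characterization for all monotone binary links.

## Appendix B Proof of the Main Results for BIHT

### B.1 Intermediate Results

**Lemma B.1.** *For $A>0$ and $v\in\mathbb R^d$, we have $\|\Pi(v)-\theta^*\|_2\le6\|v-A\theta^*\|_*/A$.*

*Proof.* Let $I$ be the union of the supports of $\theta^*$ and $T_k(v)$. The vector $T_k(v)$ is a best $k$-sparse approximation of the restriction $v_I$. Hence

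$$\|T_k(v)-A\theta^*\|_2\le2\|v_I-A\theta^*\|_2\le2\sqrt2\,\|v-A\theta^*\|_*.$$

Normalizing costs a factor of at most $2/A$. If $T_k(v)=0$, the claimed bound exceeds $2$ and is trivial. ∎

Write $x_i=z_i\theta^*+g_i$ with $g_i\perp\theta^*$, and let $N=\#\{i:y_i\ne\operatorname{sign}z_i\}$.

**Lemma B.2.** *The BIHT update from $\theta$, before $\Pi$ is applied, equals*

$$A\theta^*+\xi+W(\theta^*)-W(\theta),\tag5$$

*where $A$ and $\xi$ do not depend on $\theta$. Given the pairs $(z_i,y_i)$, the vector $\xi$ is a centered Gaussian on $(\theta^*)^\perp$ with variance $2\pi N/n^2$ in each direction. With probability at least $1-\rho/2$,*

$$\big|A-\sqrt{\pi/2}\,\gamma\big|\le C\sqrt{K/n},\qquad\|\xi\|_*\le C\big(\sqrt{\alpha K/n}+K/n\big).$$

*Proof.* Adding and subtracting $\operatorname{sign}z_i$ gives (5), with

$$A=1+\sqrt{\frac\pi2}\,\frac1n\sum_i(y_iz_i-|z_i|),\qquad\xi=\sqrt{\frac\pi2}\,\frac1n\sum_i(y_i-\operatorname{sign}z_i)\,g_i .$$

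We have $\mathbb EA=\sqrt{\pi/2}\,\gamma$. The summands of $A$ are bounded by $2|z_i|$ and so are subgaussian, which gives the first estimate.

The $g_i$ are independent of the pairs $(z_i,y_i)$, which gives the conditional law of $\xi$. Since $\mathbb Ee^N\le e^{2\alpha n}$, we have $N\le2\alpha n+t$ with probability at least $1-e^{-t}$. Now apply (3). ∎

### B.2 Proof of Theorem 4.1

Let $C_0$ be the constant in (4). By (2),

$$\frac{\alpha K}{\gamma^2n}\le\frac{\epsilon^2}{C_0},\qquad\frac K{\gamma^2n}\le\frac{25\epsilon}{C_0}.$$

For large $C_0$, the event of Lemma B.2 therefore gives $A\ge\gamma/2$. By Lemma B.1, the iterate $\theta^+$ that follows any $\theta\in\Theta$ satisfies

$$\|\theta^+-\theta^*\|_2\le\frac{C\epsilon}{\sqrt{C_0}}+\frac{12}\gamma\|W(\theta)-W(\theta^*)\|_*.\tag6$$

For each $j\ge0$, apply Theorem 5.1 with radius $2^j\epsilon$ and failure probability $2^{-j-2}\rho$. This replaces $K$ by at most $3(1+j)K$. Whenever $\|\theta-\theta^*\|_2\le2^j\epsilon$, the right side of (6) is then at most

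$$\frac{C\epsilon}{\sqrt{C_0}}\Big(\sqrt{(1+j)2^j}+1+j\Big)\le\frac{C\epsilon}{\sqrt{C_0}}\,2^{2j/3}.$$

Let $a_t=\max\{1,\|\theta^{(t)}-\theta^*\|_2/\epsilon\}$, and use the least $j$ with $2^j\ge a_t$. For large $C_0$ we obtain $a_{t+1}\le a_t^{2/3}$. Since $a_0\le2/\epsilon$, the first claim follows. The total failure probability is at most $\rho$.

For the second claim, only $j\le j_0=\lceil\log_2(2/\epsilon)\rceil$ is needed. Give each such $j$ the failure probability $\rho/(2j_0+2)$. This replaces $K$ by $C(K+\log\log(e/\epsilon))$ for all $j$. The right side of (6) is now at most $C\epsilon\,2^{j/2}/\sqrt{C_0}$, so $a_{t+1}\le a_t^{1/2}$. ∎

### B.3 Proof of Corollary 4.3

Take an $\epsilon$-net of $\Theta$ of size at most $(3ed/k\epsilon)^k$. Apply Theorem 5.1 at each net point, with radii $2^{j+1}\epsilon$ for $0\le j\le j_0$. A union bound replaces $K$ by $CK'$, where $K'=k\log\frac{ed}{k\epsilon}+\log\frac1\rho$.

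If $\|\theta-\theta^*\|_2\le2^j\epsilon$, both points are within $2^{j+1}\epsilon$ of the net point closest to $\theta^*$. Hence

$$\|W(\theta)-W(\theta^*)\|_*\le C\big(\sqrt{2^j\epsilon K'/n}+K'/n\big)$$

for all such pairs. In the noiseless model $A=1$ and $\xi=0$, so Lemma B.1 again gives $a_{t+1}\le a_t^{1/2}$. ∎

## Appendix C Proof of the Main Technical Result

### C.1 Intermediate Results

**Lemma C.1 (local oscillation).** *Fix $\theta_0\in\Theta$ and $r,t>0$. With probability at least $1-2e^{-t}$, every $\theta\in\Theta$ with $\|\theta-\theta_0\|_2\le r$ satisfies*

$$\|W(\theta)-W(\theta_0)\|_*\le C\big(r+(K_0+t)/n\big).$$

*Proof.* Put $b_i=|\langle x_i,\theta_0\rangle|/r$, and define the convex function

$$\Psi(u)=\sum_i\big(|\langle x_i,u\rangle|-b_i/2\big)_+^2 .$$

*Step 1: a uniform bound on $\Psi$.* Fix a unit vector $u$. Let $x'$ be the projection of $x_i$ onto a plane containing $u$ and $\theta_0$, and let $\omega$ be its angle with $\theta_0$. The $i$th summand of $\Psi(4u)$ is at most $16\|x'\|_2^2\,\mathbb I(|\cos\omega|\le8r)$.

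The angle $\omega$ is uniform and independent of $\|x'\|_2$. Also $P(|\cos\omega|\le8r)\le8r$ and $\mathbb Ee^{\|x'\|_2^2/4}=2$. Therefore $\mathbb Ee^{\Psi(4u)/64}\le(1+8r)^n$.

Apply Markov's inequality for each $u\in\mathcal V$. By convexity and Fact 3.4, with probability at least $1-e^{-t}$,

$$\Psi(v)\le64(8nr+3K_0+t)\quad\text{for all $2k$-sparse $v$ with }\|v\|_2\le1 .$$

Since $P(b_i\le1)\le r$, we also have $\#\{i:b_i\le1\}\le2nr+t$ with probability at least $1-e^{-t}$.

*Step 2: a pointwise inequality.* If $a\ge b\ge0$ and $s\ge0$, then

$$s\le\frac{1+b}2+\frac12\Big(s-\frac b2\Big)_+^2\le\mathbb I(b\le1)+4\Big(a-\frac b2\Big)_+^2+\Big(s-\frac b2\Big)_+^2 .$$

The second inequality holds because $(1+b)/2\le b^2\le4(a-b/2)^2$ when $b>1$.

*Step 3: conclusion.* Let $v=(\theta-\theta_0)/r$, and let $I$ be the set of samples on which $\theta$ and $\theta_0$ give different signs. For $i\in I$ we have $|\langle x_i,v\rangle|\ge b_i$. By Step 2, every $u\in\Theta$ satisfies

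$$\sum_{i\in I}|\langle x_i,u\rangle|\le\#\{i:b_i\le1\}+4\Psi(v)+\Psi(u)\le C(nr+K_0+t).$$

Finally, $\langle W(\theta)-W(\theta_0),u\rangle\le r+\frac{\sqrt{2\pi}}n\sum_{i\in I}|\langle x_i,u\rangle|$. ∎

**Lemma C.2 (one increment).** *Fix $\theta,\theta'\in\Theta$ with $\|\theta-\theta'\|_2\le r$. With probability at least $1-e^{-t}$,*

$$\|W(\theta)-W(\theta')\|_*\le C\Big(\sqrt{r(K_0+t)/n}+(K_0+t)/n\Big).$$

*Proof.* Fix $u\in\mathcal V$. Let $x'$ be the projection of $x$ onto $\operatorname{span}(\theta,\theta',u)$, which has dimension at most $3$. The event that $\theta$ and $\theta'$ give different signs has probability at most $r/2$. It depends only on the direction of $x'$, so it is independent of $\|x'\|_2$.

Hence $\zeta=\langle x,u\rangle(\operatorname{sign}\langle x,\theta\rangle-\operatorname{sign}\langle x,\theta'\rangle)$ satisfies $\mathbb E|\zeta|^\ell\le rC^\ell\ell!$ for all $\ell\ge2$. Apply Bernstein's inequality and a union bound over $\mathcal V$. ∎

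### C.2 Proof of Theorem 5.1

Let $\delta=K/n$. If $r\le\delta$, Lemma C.1 gives the claim. Otherwise put $J=\lceil\log_2(r/\delta)\rceil$ and $r_j=2^{-j}r$.

For $0\le j\le J$, choose an $r_j$-net $\mathcal C_j$ of $\{\theta\in\Theta:\|\theta-\theta^*\|_2\le r\}$, contained in that set, with $\mathcal C_0=\{\theta^*\}$. The volume bound in each coordinate subspace allows $|\mathcal C_j|\le\binom dk(3\cdot2^j)^k$. Thus

$$t_j:=\log|\mathcal C_j|+j+\log(8/\rho)\le C(1+j)K .$$

For $1\le j\le J$, apply Lemma C.2 with $t=t_j$ to each point of $\mathcal C_j$ and its nearest point in $\mathcal C_{j-1}$. Apply Lemma C.1 at each point of $\mathcal C_J$, with radius $r_J\le\delta$ and $t=t_J$. The total failure probability is at most $\rho$.

Every $\theta$ in the ball is joined to $\theta^*$ by a chain through $\mathcal C_J,\dots,\mathcal C_0$. Therefore

$$\|W(\theta)-W(\theta^*)\|_*\le C\sum_{j=1}^J\Big(\sqrt{2^{-j}(1+j)\,r\delta}+(1+j)\delta\Big)+C(1+J)\delta\le C\sqrt{r\delta}+C(1+J)^2\delta .$$

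Since $(1+J)^2\le C2^{J/2}\le C\sqrt{r/\delta}$, the theorem follows. ∎

## Appendix D Proof of Theorem 4.6

### D.1 Intermediate Results

**Fact D.1.** *If $0\le f\le2$ and $\mathbb Ef(Z)\le b$ with $0<b\le2$, then $\mathbb Ef(Z+t)\le b\exp\big(|t|\sqrt{2\log(2/b)}\big)$.*

*Proof.* Let $\ell=\log(2/b)$ and $t\ne0$. If $|t|\ge\sqrt{2\ell}$, the bound is at least $2$. Otherwise put $a=\sqrt{2\ell}/|t|>1$. Hölder's inequality gives

$$\tfrac12\mathbb Ef(Z+t)=\mathbb E\big[\tfrac12f(Z)e^{tZ-t^2/2}\big]\le(b/2)^{1-1/a}e^{at^2/2}=(b/2)\,e^{|t|\sqrt{2\ell}}.\qquad∎$$

**Lemma D.2.** *Let $p$ be nondecreasing.*

*(a) The function $\Delta$ is nondecreasing, $\Delta(r)\le2r$, and $\Delta(r)\ge\gamma^2r^2/3$ for $r\le1$.*

*Suppose further that $\Lambda\ge1$, $r\le R\le1/(16\sqrt\Lambda)$ and $\Delta(r)\ge e^{-\Lambda}$. Then:*

*(b) $\Delta(Mr)\le Ce^{M/4}\Delta(r)$ for all $M\ge1$;*

*(c) $\Delta(r)\le4(r/R)\,\Delta(R)$.*

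*Proof.* (a) The quantity $D_p(z,z')$ grows with the interval $[z,z']$. It lies between $(p(z')-p(z))^2$ and $2|p(z')-p(z)|$. Integration by parts gives $\gamma=2\int\varphi\,dp$, so

$$\mathbb E[p(Z+r)-p(Z-r)]=\int P(|Z-t|\le r)\,dp(t)\in\big[\gamma re^{-r^2/2},\,r\big].$$

Both bounds follow, the lower one by Jensen's inequality.

For (b) and (c), let $f(z)=D_p(z-r,z+r)$.

(b) Put $m=\lceil M\rceil$, and split $[Z-mr,Z+mr]$ into $m$ intervals of length $2r$. Their centers are $Z+t_j$ with $|t_j|\le mr$. Fact D.1 gives $\mathbb Ef(Z+t_j)\le e^{m/8}\Delta(r)$. The triangle inequality for $\sqrt{D_p}$ then gives $\Delta(Mr)\le m^2e^{m/8}\Delta(r)$.

(c) For $|t|\le R$ we have $\mathbb Ef(Z+t)>\Delta(r)/2$. Otherwise Fact D.1, applied to $f(\cdot+t)$ with shift $-t$, would give $\Delta(r)\le e^{3/16}\Delta(r)/2$.

Each $\sqrt{p_y}$ is monotone, so $D_p$ is superadditive over intervals with disjoint interiors. The interval $[Z-R,Z+R]$ contains $\lfloor R/r\rfloor\ge R/2r$ such intervals of length $2r$. Summing their contributions proves (c). ∎

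For two links, write $H^2(p,q)=\mathbb E\sum_y\big(\sqrt{p_y(Z)}-\sqrt{q_y(Z)}\big)^2$.

**Fact D.3.** *Take $m$ i.i.d. pairs with a standard Gaussian scalar covariate and a nondecreasing link $p'$. Their isotonic regression $q$ satisfies $P(H(p',q)\ge\delta)\le4e^{-cm\delta^2}$ for all $\delta\ge Cm^{-1/3}$.*

This is the standard rate for maximum likelihood over nondecreasing links, whose maximizer is the isotonic regression. It is Theorem 1 of Wong and Shen (1995), applied to a class with Hellinger bracketing entropy at most $C/\delta$. That entropy bound is Theorem 2.7.5 of van der Vaart and Wellner (1996), applied to the monotone functions $\sqrt{q_y}$.

**Lemma D.4 (one stage).** *There are absolute constants $\eta,\nu,c_0\in(0,1/32)$ and $C_1$ with the following property. Let $\Lambda\ge1$, $R\le c_0/\sqrt\Lambda$, $r=\nu R$ and $\Delta(r)\ge e^{-\Lambda}$. Fix $\theta\in\Theta$ with $\|\theta-\theta^*\|_2\le r$, and let $m\ge C_1K/\Delta(R)$.*

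*(i) If also $m\ge C_1\Delta(R)^{-3/2}$, then the isotonic regression in step 2(a) satisfies $H^2(p,q)\le\eta\Delta(R)$ with probability at least $1-\rho$.*

*(ii) If $q$ is any fixed nondecreasing link with $H^2(p,q)\le\eta\Delta(R)$, then the update in step 2(b) is within $r/2$ of $\theta^*$ with probability at least $1-\rho$.*

*Proof.* We choose $\eta$ small, then $\nu\le\eta$ small, then $c_0$ small, and finally $C_1$ large. The constants $c,C$ below do not depend on these choices.

Abbreviate $\Delta=\Delta(R)$ and $\tau=e^{-1/(4R^2)}$. For small $c_0$ we have $\tau\le\nu e^{-\Lambda}\le\nu\Delta$.

Write $\theta^*=\bar\sigma\theta+\sigma u$, where $u\perp\theta$ is a unit vector and $0\le\sigma\le r$. Then $1-\bar\sigma\le r^2/2$. For one sample $(x,Y)$, put $S=\langle x,\theta\rangle$, $G=\langle x,u\rangle$ and $Z=\bar\sigma S+\sigma G$.

*Part (i).* The pair $(S,Y)$ has the nondecreasing link $p^\sigma(s)=\mathbb E\,p(\bar\sigma s+\sigma G)$. When $|S|\le1/R$, we have $|Z-S|\le r(1+|G|)$. Convexity of the squared Hellinger distance and Lemma D.2(b),(c) give

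$$H^2(p,p^\sigma)\le\mathbb ED_p(S,Z)\le\mathbb E\,\Delta\big(r(1+|G|)\big)+C\tau\le C\Delta(r)+C\tau\le C\nu\Delta .$$

By Fact D.3, $H^2(p^\sigma,q)\le C(m^{-2/3}+K/m)$ with probability at least $1-\rho$. The triangle inequality proves (i).

*Part (ii), Step 1: the modulus of $q$.* Let $f(z)=\sum_y(\sqrt{p_y(z)}-\sqrt{q_y(z)})^2$, so that $\mathbb Ef(Z)\le\eta\Delta$. For small $c_0$, Fact D.1 gives $\mathbb Ef(Z\pm R)\le2\eta\Delta$. The triangle inequality then gives $\Delta/2\le\Delta_q(R)\le2\Delta$. Lemma D.2(b), applied to $q$ with $2\Lambda$ in place of $\Lambda$, yields

$$\Delta_q(MR)\le Ce^{M/4}\Delta\qquad(M\ge1).\tag7$$

Put $F(s)=\sum_y\big(q_y(s+R)+q_y(s-R)\big)\psi_0(s,y)^2$. From the definition of $\psi_0$,

$$D_q(s-R,s+R)\le F(s)\le2D_q(s-R,s+R).\tag8$$

*Step 2: the variance.* We show that

$$\mathbb E\Big[e^{|G|}\sum_y\big(p_y(Z)+q_y(Z)\big)\psi(S,y)^2\Big]\le C\Delta .\tag9$$

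For any $s$ and $z$, let $\ell=|s-z|+R$. We use $|\psi_0|\le1$, (8), and the inequality $a\le2b+2(\sqrt a-\sqrt b)^2$. These give

$$\sum_yq_y(z)\psi_0(s,y)^2\le2F(s)+2D_q(z,s+R)\le6D_q(z-\ell,z+\ell).$$

The same sum with $p$ in place of $q$ is at most twice this bound plus $2f(z)$.

Let $U$ be an independent variable with density $e^{-|t|}/2$. By Jensen's inequality, $\psi(s,y)^2\le\mathbb E\,\psi_0(s+RU,y)^2$. Write $S=\bar\sigma Z-\sigma G'$ and $G=\sigma Z+\bar\sigma G'$, with $G'$ independent of $Z$. When $|Z|\le1/R$,

$$|G|\le1+|G'|,\qquad|S+RU-Z|+R\le R\,(2+|G'|+|U|).$$

The event $|Z|>1/R$ contributes at most $C\tau$ to (9), by Cauchy–Schwarz. So the left side of (9) is at most

$$C\,\mathbb E\Big[e^{|G'|}\Delta_q\big(R(2+|G'|+|U|)\big)\Big]+C\eta\Delta+C\tau .$$

By (7), this is at most $C\Delta$. The argument applies to every $\sigma\in[0,r]$, including $\sigma=0$, where $S=Z$.

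*Step 3: the slope.* Since $q$ is nondecreasing, $\psi_0(s,1)\ge0\ge\psi_0(s,-1)$. Thus $w$ is the convolution of the nonnegative function $w_0=\psi_0(\cdot,1)-\psi_0(\cdot,-1)$ with the kernel $e^{-|s|/R}/2R$. It follows that

$$0\le w\le2,\qquad w(s')\le e^{|s-s'|/R}\,w(s).\tag{10}$$

Note that $w_0(s)\,(q(s+R)-q(s-R))=F(s)$. Also $\varphi(t)\ge c\varphi(s)$ whenever $|s|\le1/R$ and $|t-s|\le R$. By Fubini's theorem and (8),

$$B\ge\frac cR\int w_0(s)\int_{[s-R,s+R]}\varphi\,dq\,ds\ge\frac cR\int_{|s|\le1/R}F\varphi\,ds\ge\frac cR\big(\Delta_q(R)-C\tau\big)\ge\frac{c\Delta}R .\tag{11}$$

*Step 4: the mean.* Let $\mu=\mathbb E[\psi(S,Y)G]=\mathbb E[w(S)p(Z)G]$, which is zero if $\sigma=0$. For $\sigma>0$ we have $\mathbb E[G\,\mathbb I(Z>t)\mid S]=\varphi((t-\bar\sigma S)/\sigma)$. Integrating over $S$, and then against $dp(t)$, gives

$$\mu=\sigma\int\mathbb E\big[w(\bar\sigma t+\sigma G')\big]\,\varphi(t)\,dp(t).$$

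For $|t|\le1/R$ we have $|\bar\sigma t+\sigma G'-t|\le\nu R(1+|G'|)$. By (10), the inner expectation then differs from $w(t)$ by at most $C\nu\,w(t)$. With $B_p=\int w\varphi\,dp$, we obtain

$$|\mu-\sigma B_p|\le\sigma\,(C\nu B_p+C\tau).$$

Next, (10) gives $|(w\varphi)'(t)|\le(1/R+|t|)\,w(t)\varphi(t)$ almost everywhere. Integration by parts gives

$$|B_p-B|\le\frac2R\,\mathbb E\big[w(Z)\,|p(Z)-q(Z)|\big]+C\tau .$$

Here $w|p-q|=\sum_y|\psi(\cdot,y)|\,|\sqrt{p_y}-\sqrt{q_y}|\,(\sqrt{p_y}+\sqrt{q_y})$. By Cauchy–Schwarz and (9) with $\sigma=0$, the expectation is at most $C\sqrt\eta\,\Delta$. So (11) gives $|B_p-B|\le C\sqrt\eta\,B$. For small $\eta$, we conclude that

$$|\mu-\sigma B|\le rB/100 .$$

*Step 5: concentration.* The average in step 2(b), before division by $B$, has the form $\hat\mu u+\xi$. Here $\hat\mu$ is the empirical mean of $\psi(S,Y)G$, and $\xi\perp\theta,u$.

By (9) and $|\psi|\le1$, we have $\mathbb E|\psi(S,Y)G|^\ell\le C\Delta\,\ell!$ for $\ell\ge2$. So Bernstein's inequality applies to $\hat\mu$.

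Given the triples $(S_i,G_i,Y_i)$, the vector $\xi$ is a centered Gaussian with variance at most $m^{-2}\sum_i\psi(S_i,Y_i)^2$ in every direction. By (9) and a Chernoff bound, this sum is at most $C(m\Delta+K)$ with probability at least $1-\rho/4$. Using (3), with probability at least $1-\rho$,

$$|\hat\mu-\mu|+\|\xi\|_*\le C\big(\sqrt{\Delta K/m}+K/m\big)\le rB/100 .$$

The last inequality holds for large $C_1$, because $rB\ge c\nu\Delta$.

The argument of $\Pi$ therefore differs from $\theta^*$ by $(1-\bar\sigma)\theta+(\hat\mu/B-\sigma)u+\xi/B$. The $\|\cdot\|_*$ norm of this vector is at most $r^2/2+r/50\le r/12$. Lemma B.1 with $A=1$ completes the proof. ∎

### D.2 Proof of Theorem 4.6

The stages use at most $2\sum_{j\ge1}2^{-j/2}n/10<n/2$ samples, so the algorithm is well defined. The hypothesis on $n$ gives $\Lambda\ge1$ and $\Delta(\epsilon)\ge K/n=e^{-\Lambda}$.

We have $\mathbb E[yx]=\gamma\theta^*$, and $yx$ has subgaussian marginals. By (3) and Lemma B.1, the initial error is at most $C\gamma^{-1}\sqrt{K/n}$ with probability at least $1-\rho/2$.

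The function $s/\log s$ increases on $[e,\infty)$. So the hypothesis $n/K\ge C\gamma^{-2}\log(e/\gamma)$ makes $\gamma^2n/(K\Lambda)$ larger than any prescribed constant. The initial error is therefore at most $\nu c_0/(2\sqrt\Lambda)\le2^J\epsilon$.

At stage $j$, condition on the earlier samples and apply Lemma D.4 with $r=2^j\epsilon$. Give each part the failure probability $2^{-j-2}\rho$, which replaces $K$ by at most $4jK$. Lemma D.2(c) gives $\Delta(R)\ge2^j\Delta(\epsilon)/4$. The number of samples required is thus at most

$$C\,j\,2^{-j}K/\Delta(\epsilon)+C\,2^{-3j/2}\Delta(\epsilon)^{-3/2},$$

and the second term is needed only when $p$ is unknown. Under the hypotheses, this is at most $\lfloor2^{-j/2}n/10\rfloor$.

Each stage halves the error bound, so the final error is at most $\epsilon$. The total failure probability is at most $\rho$. ∎

## Appendix E Proof of the Lower Bounds

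### E.1 Intermediate Results

Let $S$ and $G$ be independent, and let $p^\sigma(s)=\mathbb E\,p(\bar\sigma s+\sigma G)$. Define

$$L(\sigma)=\mathbb E\,\mathrm{KL}\big(\mathrm{Ber}(p(\bar\sigma S+\sigma G))\,\big\|\,\mathrm{Ber}(p^\sigma(S))\big)=\mathbb E_S\sum_y\operatorname{Ent}_G\big(p_y(\bar\sigma S+\sigma G)\big),$$

where $\operatorname{Ent}(X)=\mathbb E[X\log X]-\mathbb EX\log\mathbb EX$.

**Lemma E.1.** *Let $2\le k\le d$, $\rho\le1/8$ and $\epsilon\le1/12$. If $L(6\epsilon)\le\bar L\le1/4$, then $n^*\ge cK/\bar L$.*

*Proof.* Let $\sigma=6\epsilon$. For a $(k-1)$-sparse unit vector $u\perp e_1$, let $P_u$ be the law of one sample under $\theta^*=\bar\sigma e_1+\sigma u$. Let $Q$ be the law with parameter $e_1$ and link $p^\sigma$. Then $\mathrm{KL}(P_u\|Q)=L(\sigma)\le\bar L$. Suppose that $n$ samples suffice.

*Two points.* The squared Hellinger distance between $P_u$ and $P_{-u}$ is at most $4\bar L$. Their affinity is thus at least $1-2\bar L\ge e^{-4\bar L}$. Le Cam's inequality gives $2\rho\ge\frac12e^{-8n\bar L}$, so $n\bar L\ge\frac1{24}\log(1/\rho)$.

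*Many points.* Put $s=k-1$ and $d'=d-1$. At least $(2d'/s)^s$ vectors in $\{0,\pm1\}^{d'}$ have exactly $s$ nonzero entries. A Hamming ball of radius $s/8$ contains at most $(16ed'/s)^{s/8}$ vectors. Greedy selection and normalization give $M\ge(ed'/s)^{s/5}\ge e^{K_0/10}$ unit vectors $u$ at pairwise distances greater than $1/\sqrt8$.

The corresponding parameters are more than $2\epsilon$ apart. Fano's inequality gives $\frac78\log M\le n\bar L+\log2$. Combining this with the two-point bound proves the lemma. ∎

**Lemma E.2.** *(a) If $p$ is Lipschitz with values in $(0,1)$, then $L(\sigma)\le\frac12\sigma^2I(p)$, where $I(p)=\mathbb E\frac{p'(Z)^2}{p(Z)(1-p(Z))}$.*

*(b) If $p$ is nondecreasing, then*

$$L(\sigma)\le C\sum_{j\ge0}e^{-j^2/4}\Delta\big((j+2)\sigma\big)+2e^{-1/(2\sigma^2)}.$$

*Proof.* Part (a) is the Gaussian logarithmic Sobolev inequality $\operatorname{Ent}(f^2)\le2\mathbb E(f')^2$, applied to $f(G)=\sqrt{p_y(\bar\sigma S+\sigma G)}$.

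For (b), let $f\ge0$ be a random variable and $a\ge0$ a constant. Put $\delta=\|f-a\|_{L^4}$ and $b=a+\delta$. If $\delta=0$, then $\operatorname{Ent}(f^2)=0$. Otherwise the inequality $x\log x-x+1\le(x-1)^2$ gives

$$\operatorname{Ent}(f^2)\le\frac{\mathbb E(f^2-b^2)^2}{b^2}\le\frac{2\,\mathbb E(f-b)^4}{b^2}+8\,\mathbb E(f-b)^2\le64\delta^2 .$$

Condition on $S$ with $|S|\le1/\sigma$, and take $f$ as in (a) and $a=\sqrt{p_y(S)}$. When $j\le|G|<j+1$, we have $|\bar\sigma S+\sigma G-S|\le(j+2)\sigma$. By monotonicity,

$$\delta^2\le\sum_{j\ge0}P(|G|\ge j)^{1/2}\,D_p\big(S-(j+2)\sigma,\ S+(j+2)\sigma\big).$$

Now average over $S$. On the event $|S|>1/\sigma$, bound the conditional information in the label by $\log2$. ∎

### E.2 Proof of Theorem 4.4 and Corollary 4.2

Lemmas E.2(b) and D.2(a) give $L(6\epsilon)\le C\epsilon$. With Lemma E.1, this proves the first claim of the theorem.

For the second claim, take $\Lambda=\log(3/(\gamma^2\epsilon^2))$, so that $\Delta(\epsilon)\ge e^{-\Lambda}$ by Lemma D.2(a). The hypothesis on $\epsilon$ ensures that $\epsilon\sqrt\Lambda\le1/16$. Lemma D.2(b) bounds the series in Lemma E.2(b) by $C\Delta(\epsilon)$, and the last term there is at most $2e^{-\Lambda}$. Apply Lemma E.1 with $\bar L=C\Delta(\epsilon)$, which is at most $1/4$ for $\epsilon\le c$.

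We turn to the corollary. Both links satisfy $1-p(z)=p(-z)\le2e^{-\beta z}$ for $z>0$, and $2p(1)-1\ge c\min\{1,\beta\}$. Hence $\alpha\le C\min\{1,1/\beta\}$ and $\gamma\ge c\min\{1,\beta\}$. Theorem 4.1 gives the upper bound.

For $\beta<\infty$ we have $I(p)=\beta^2\,\mathbb E\,g(\beta Z)$, where in both models $g$ is a fixed bounded and integrable function. So $I(p)\le C\min\{\beta^2,\beta\}$. The lower bound follows from Lemma E.1, with $\bar L=C\beta^2\epsilon^2$ when $\beta\le1$ and $\bar L=C\min\{\epsilon,\beta\epsilon^2\}$ when $\beta\ge1$. ∎

### E.3 Proof of Proposition 4.5

Theorem 4.4 gives $n\ge cK_0/\epsilon$. Let $C_2$ be a large constant, and take $\epsilon\le1/(25C_2)$. If $\alpha\le C_2\epsilon$, then $\gamma\ge1/3$ by (2), and the claim follows.

Otherwise take $\theta^*=e_1$ and $b=\sqrt{\alpha K_0/n}$, and use the decomposition (5). Each of the following statements fails with probability at most $1/10$.

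1. $N\ge\alpha n/2$. This holds because $\alpha n\ge cC_2$ is large.
2. The $k-1$ largest coordinates of $\xi$ have norm at least $c\sqrt{NK_0}/n$. To see this, split coordinates $2,\dots,d$ into $k-1$ nearly equal blocks. Given $N$, the largest magnitude in a block is at least $c\sqrt{N\log(ed/k)}/n$ with probability at least $0.95$. By Markov's inequality, half of the blocks have this property with probability at least $0.9$.
3. $\|W(\theta)-W(\theta^*)\|_*\le C\sqrt{\epsilon K_0/n}\le Cb/\sqrt{C_2}$ for all $\theta\in\Theta$ within $\epsilon$ of $\theta^*$. This is Theorem 5.1, together with $K_0/n\le C\epsilon$.
4. $|A|\le C(\gamma+n^{-1/2})\le C(\gamma+b)$. This follows from Chebyshev's inequality and (2).

So with positive probability all four hold, and both iterates are within $\epsilon$ of $e_1$.

The operator $T_k$ keeps the $k-1$ largest of the coordinates $2,\dots,d$. For large $C_2$, the thresholded update from $\theta^{(t)}$ therefore has a component of norm at least $cb$ orthogonal to $e_1$. Its first coordinate is at most $C(\gamma+b)$ in magnitude. Since $\theta^{(t+1)}$ is within $\epsilon$ of $e_1$, we get $b\le C\epsilon(\gamma+b)$. For small $\epsilon$ this gives $b\le C\epsilon\gamma$, that is, $n\ge c\alpha K_0/(\gamma^2\epsilon^2)$. ∎

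### E.4 Proof of Proposition 4.7

Let $p^\circ(z)=\frac12+\frac z4$ on $[-1,1]$, extended continuously by constants. Divide $[-1,1]$ into $M=\lceil\epsilon^{-4/5}\rceil$ equal cells. Let $p^U$ be the step function that agrees with $p^\circ$ at the cell endpoints and outside $[-1,1]$, and that jumps once inside cell $j$, at a point $U_j$.

Each jump has size $1/2M$. So $\gamma\ge\varphi(1)>1/5$ and $\Delta_{p^U}(\epsilon)\ge c\epsilon/M\ge c\epsilon^{9/5}$. These links form the family.

Choose the $U_j$ independently and uniformly in their cells, so that $\mathbb E\,p^U=p^\circ$. Fix $\theta^*$. Consider the $\chi^2$ divergence of the resulting mixture law of the $n$ samples from their law under $p^\circ$. With $U'$ an independent copy of $U$,

$$1+\chi^2=\mathbb E\Big(1+\sum_jX_j\Big)^n,\qquad X_j=\int_{\text{cell }j}\frac{(p^U-p^\circ)(p^{U'}-p^\circ)}{p^\circ(1-p^\circ)}\,\varphi\,dz .$$

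The $X_j$ are independent, centered and bounded by $C/M^3$. Also $1+\sum_jX_j\ge0$, since it is the expectation of a product of likelihood ratios. Hoeffding's lemma gives

$$1+\chi^2\le\mathbb E\exp\Big(n\sum_jX_j\Big)\le\exp(Cn^2/M^5).$$

If $n>cM^{5/2}$, we are done, since $M^{5/2}\ge\epsilon^{-2}$. Otherwise, for small $c$, the two laws are within total variation $1/16$. The estimator then succeeds under $p^\circ$ with probability at least $7/8$ for every $\theta^*$. Since $I(p^\circ)\le C$, Lemmas E.1 and E.2(a) give $n\ge c\epsilon^{-2}$ in this case too. ∎
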